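# A short proof of the Tirao–Zurrián theorem on spherical functions of fundamental K-types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tirao and Zurrián showed that the spherical functions of $(\mathrm{SO}(n+1),\mathrm{SO}(n))$ of type $\Lambda^p\mathbb C^n$ are encoded by hypergeometric matrix orthogonal polynomials of size 2 or 3. We give a short proof of both cases. Two symmetries of a spherical function reduce polynomiality to a division by $1-x^2$. Schur orthogonality then identifies the quotient, and the matrix differential equation follows from Gegenbauer's scalar equation. No invariant differential operator on the group is used.

## 1. Introduction

The main theorem of Tirao and Zurrián [TZ] consists of their Theorems 7.6 and 8.1 (size 2) and the counterparts of these in their Section 9 (size 3). It is restated as parts (i)–(iv) of Theorem 1 below.

**Known proofs.** There are two routes to it.

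1. The proof in [TZ] computes the radial part of a Casimir operator. It evaluates the matrix coefficients of this operator in three separate cases and conjugates it by the lowest spherical functions. Polynomiality comes from a power series analysis at a singular point and an eigenfunction expansion. In size 3 two eigenvalues coincide, and Gelfand–Tsetlin matrix elements are used to separate the corresponding functions.

2. Heckman and van Pruijssen [HvP], extending work of Koornwinder [Ko], treat rank one Gelfand pairs in general. They obtain polynomiality from a three-term recurrence. This needs a degree estimate for tensor products and a nonvanishing statement derived from the Borel–Weil theorem. Van Pruijssen and Román [vPR] then obtain the explicit operator from the Casimir operator and a first-order equation for the lowest spherical functions, which must themselves be computed. This is the most economical route I know, and it covers many other pairs.

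On the polynomial side, Pacharoni and Zurrián [PZ] express the size 2 orthogonal polynomials through Gegenbauer polynomials and verify their differential equation. That argument does not identify them with spherical functions.

**What is new.** We prove polynomiality from the behaviour of a spherical function under reflection of the geodesic and at the antipode. The proof needs no radial part, singular point analysis, recurrence, Borel–Weil theorem or Gelfand–Tsetlin formula. The lowest spherical functions are not computed beforehand. The coinciding eigenvalues cause no difficulty, because the functions are identified by their leading terms. The proof also gives all the functions in closed form, including the initial values that [TZ] determines through linear systems.

**Borrowed ideas.** The highest weight observation in Step 1 is standard; see [HvP, §3]. Its consequence for leading terms appears for spin types in [vHvP, §3], where it is credited to van Pruijssen. Both earlier routes use Schur orthogonality. Formula (4) below is a first-order form of the polynomials of [PZ], in the spirit of the Darboux transformations of Casper [C]. Analogous formulas in terms of Jacobi functions are known for forms on hyperbolic space [CH].

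## 2. Statement

### 2.1. Setting and standard facts

Let $G=\mathrm{SO}(n+1)\supset K=\mathrm{SO}(n)\supset M=\mathrm{SO}(n-1)$, embedded as upper left blocks. Put

$$
a(s)=I_{n-1}\oplus\begin{pmatrix}\cos s&\sin s\\-\sin s&\cos s\end{pmatrix},
\qquad z=e^{-is},\qquad x=\cos s,\qquad y=\frac{1+x}{2}.
$$

Then $a(s)$ commutes with $M$, and $g\in Ka(s)K$ whenever $g_{n+1,n+1}=\cos s$. As in [TZ], weights are written in the basis $\theta_1,\theta_2,\dots$, where $\theta_j$ is the weight of $e_{2j-1}-ie_{2j}$.

The fundamental $K$-types are the irreducible modules $E=\Lambda^p\mathbb C^n$ with $1\le p<n/2$. Set $q=n-p$ and

$$
\mathcal I=\{0,1\}\ \text{ if } n>2p+1\quad(\text{size 2}),\qquad
\mathcal I=\{-1,0,1\}\ \text{ if } n=2p+1\quad(\text{size 3}).
$$

For $\delta\in\mathcal I$, let $\nu_\delta=(1,\dots,1,\delta,0,\dots,0)$ be the weight of $M$ with $\delta$ in position $p$.

Besides Schur's lemma, Schur orthogonality and basic highest weight theory, we use the following classical facts.

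* **Exterior powers** [FH, §19]. We have $E=\bigoplus_{\varepsilon\in\mathcal I}E_\varepsilon$, where $E_\varepsilon$ is $M$-irreducible of highest weight $\nu_\varepsilon$. Here $E_0=\Lambda^{p-1}\mathbb C^{n-1}\wedge e_n$. In size 2, $E_1=\Lambda^p\mathbb C^{n-1}$. In size 3, $E_{\pm1}$ are the two halves of $\Lambda^p\mathbb C^{2p}$, and a reflection of $\mathbb R^{2p}$ interchanges them.

* **Branching** [Kn, Ch. IX]. The irreducible unitary representations of $G$ containing $E$ are the $\tau_{w,\delta}$ of highest weight $(w+1,\nu_\delta)$, with $w\ge0$ and $\delta\in\mathcal I$. Each contains $E$ once.

* **Gegenbauer polynomials** [Sz, §4.7]. Let $f_w=C_w^{(n+1)/2}(x)/C_w^{(n+1)/2}(1)$. It has degree $w$ and parity $(-1)^w$. It is orthogonal to polynomials of lower degree for the weight $\sigma=(1-x^2)^{n/2}$ on $[-1,1]$, and
$$
(1-x^2)f_w''-(n+2)xf_w'+\mu_wf_w=0,\qquad \mu_w=w(w+n+1). \tag{1}
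$$

Primes denote $d/dx$ throughout.

The irreducible spherical functions of a compact group are the compressions of its irreducible representations to their $K$-isotypic components [T]. Thus those of type $E$ are

$$
\Phi_{w,\delta}(g)=\mathrm{pr}_E\circ\tau_{w,\delta}(g)|_E .
$$

They satisfy $\Phi(e)=I$ and $\Phi(k_1gk_2)=k_1\Phi(g)k_2$ for $k_1,k_2\in K$. By Schur's lemma, $\Phi_{w,\delta}(a(s))$ acts on $E_\varepsilon$ by a scalar $h_\varepsilon(s)$. The column vector $H_{w,\delta}=(h_\varepsilon)_{\varepsilon\in\mathcal I}$ determines $\Phi_{w,\delta}$.

### 2.2. The theorem

Index rows and columns by $\mathcal I$ in increasing order, and let $u_\delta$ be the standard basis of $\mathbb C^{\mathcal I}$. In size 2 put

$$
\Psi=\begin{pmatrix}x&1\\1&x\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad V=T=\operatorname{diag}(p,q).
$$

In size 3 put

$$
\Psi=\begin{pmatrix}z&1&z^{-1}\\1&x&1\\z^{-1}&1&z\end{pmatrix},\quad
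J=\begin{pmatrix}0&\frac12&0\\1&0&1\\0&\frac12&0\end{pmatrix},\quad
V=\operatorname{diag}(q,p,q),\quad T=\operatorname{diag}(\tfrac q2,p,\tfrac q2).
$$

In both cases let $C=(\frac n2+1)I+J$ and $U=(n+2)I$, and define

$$
W=(1-x^2)^{n/2-1}\,\Psi^*T\Psi,\qquad
\langle P,\widetilde P\rangle=\int_{-1}^1\widetilde P^{\,*}WP\,dx,
$$

$$
D=y(1-y)\partial_y^2+(C-yU)\partial_y-V
 =(1-x^2)\partial_x^2+\big(2J-(n+2)x\big)\partial_x-V .
$$

Up to a positive constant in the inner product, these are the data of [TZ]. Two misprints in size 3 have been corrected; see Section 5.

**Theorem 1.** *Let $w\ge0$ and $\delta\in\mathcal I$.*

**(i)** *We have $H_{w,\delta}=\Psi P_{w,\delta}$, where $P_{w,\delta}$ is a vector polynomial of degree $w$ in $x$ (equivalently, in $y$). Its leading coefficient is a nonzero multiple of $u_\delta$.*

**(ii)** *The $P_{w,\delta}$ are pairwise orthogonal. Hence the matrices $P_w$ with columns $P_{w,\delta}$ are matrix orthogonal polynomials for $W$, with invertible diagonal leading coefficients and diagonal norms.*

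**(iii)** *The operator $D$ is symmetric for $W$, and $DP_w=P_w\operatorname{diag}(\lambda_{w,\delta})_{\delta\in\mathcal I}$, where*
$$
\lambda_{w,0}=-w(w+n+1)-p,\qquad \lambda_{w,\pm1}=-w(w+n+1)-q .
$$

**(iv)** *With $\lambda=\lambda_{w,\delta}$,*
$$
P_{w,\delta}=\sum_{j=0}^w\frac{y^j}{j!}\,[C;U;V+\lambda]_j\;P_{w,\delta}\big|_{y=0}, \tag{2}
$$
*where $[C;U;V+\lambda]_0=I$ and*
$$
[C;U;V+\lambda]_{j+1}=(C+j)^{-1}\big(j(U+j-1)+V+\lambda\big)[C;U;V+\lambda]_j . \tag{3}
$$
*The initial vector is given explicitly by (9) below.*

**(v)** *Write $f=f_w$ and*
$$
R_{w,0}=\begin{pmatrix}f+xf'/p\\-f'/p\end{pmatrix},\qquad
R_{w,1}=\begin{pmatrix}-f'/q\\f+xf'/q\end{pmatrix}. \tag{4}
$$
*In size 2, $P_{w,\delta}=R_{w,\delta}$. In size 3, $P_{w,\delta}=(c_{-1},c_0,c_1)^{\mathsf T}$ is given by*
$$
\begin{pmatrix}c_0\\c_1+c_{-1}\end{pmatrix}=R_{w,|\delta|},\qquad
c_1-c_{-1}=\delta\Big(1+\frac wq\Big)f. \tag{5}
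$$

## 3. Proof of Theorem 1

We first record that size 3 splits into size 2 and a scalar part. For $P=(c_{-1},c_0,c_1)^{\mathsf T}$ use the coordinates

$$
Q=(c_0,\;c_1+c_{-1})^{\mathsf T},\qquad t=c_1-c_{-1}.
$$

Let $\Psi_2,W_2,D_2$ denote the size 2 expressions with the same $n$ and $p$. Then $(h_\varepsilon)=\Psi P$ is equivalent to

$$
\begin{pmatrix}h_0\\ \frac12(h_1+h_{-1})\end{pmatrix}=\Psi_2Q,\qquad
h_1-h_{-1}=(z-z^{-1})\,t. \tag{6}
$$

Consequently

$$
P^*WP=Q^*W_2Q+q\,\sigma\,|t|^2. \tag{7}
$$

The matrix $J$ interchanges the entries of $Q$ and annihilates $t$. So $D$ acts by

$$
(Q,t)\longmapsto\big(D_2Q,\ (1-x^2)t''-(n+2)xt'-qt\big). \tag{8}
$$

Since $\det\Psi_2=x^2-1$, the weight $W$ is positive definite on $(-1,1)$ in both sizes.

In Steps 1–3 we fix $w,\delta$ and drop these indices from $\tau,\Phi,H,P$. In size 2 we use the convention $h_{-1}=h_1$.

### Step 1. The top frequency

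*The vector $H$ is a Laurent polynomial in $z$ with no power above $z^{w+1}$, and its coefficient of $z^{w+1}$ lies in $\mathbb Cu_\delta$.*

Reorder the basis as $e_n,e_{n+1},e_1,\dots,e_{n-1}$. This permutation is even, so highest weights are unchanged. Since $a(s)$ multiplies $e_n-ie_{n+1}$ by $z$, it now acts on a vector of weight $(m_1,m_2,\dots)$ by $z^{m_1}$.

The space of $\tau$ is obtained from a highest weight vector by applying negative root vectors. A negative root is either a root of $M$ or has first coordinate $-1$. Hence $m_1\le w+1$ for all weights. Moreover, the part with $m_1=w+1$ is the $M$-module generated by the highest weight vector, which is irreducible of highest weight $\nu_\delta$.

Take a unit vector $v\in E_\varepsilon$ and decompose it orthogonally as $v=\sum_m v_m$, with $\tau(a(s))v_m=z^mv_m$. Then

$$
h_\varepsilon(s)=\langle\tau(a(s))v,v\rangle=\sum_{m\le w+1}\|v_m\|^2z^m .
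$$

The projection $v\mapsto v_{w+1}$ commutes with $M$. By Schur's lemma it vanishes on $E_\varepsilon$ unless $\varepsilon=\delta$. This proves the claim.

### Step 2. Two symmetries

*We have*
$$
h_\varepsilon(-s)=h_{-\varepsilon}(s),\qquad h_\varepsilon(0)=1,\qquad h_{\pm1}(\pi)=-h_0(\pi).
$$

The element $\operatorname{diag}(-1,1,\dots,1,-1)\in\mathrm{SO}(n)$ conjugates $a(s)$ to $a(-s)$. It preserves $E_0$. It preserves $E_1$ in size 2 and interchanges $E_{\pm1}$ in size 3. This gives the first identity. The second is $\Phi(e)=I$.

For the third, let $r=\operatorname{diag}(1,\dots,1,-1)\in \mathrm O(n)$. It acts on $E=\Lambda^p\mathbb C^n$ as $-1$ on $E_0$ and as $+1$ on the other summands. For $k\in K$ we have $a(\pi)k=(rkr)a(\pi)$, and therefore

$$
\Phi(a(\pi))\,k=rkr\,\Phi(a(\pi)).
$$

So $r\,\Phi(a(\pi))$ commutes with $K$ and is a scalar. This is the third identity.

### Step 3. Division

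By Steps 1 and 2, $h_0$ and $b=\frac12(h_1+h_{-1})$ are even trigonometric polynomials, hence polynomials in $x$. Also $b=h_0$ at $x=1$ and $b=-h_0$ at $x=-1$. Therefore

$$
Q=\Psi_2^{-1}\begin{pmatrix}h_0\\b\end{pmatrix}
=\frac1{1-x^2}\begin{pmatrix}b-xh_0\\h_0-xb\end{pmatrix}
$$

is a polynomial in $x$. So is $t=(h_1-h_{-1})/(z-z^{-1})$, because its numerator is an odd trigonometric polynomial. Thus $H=\Psi P$ with $P$ a polynomial in $x$: take $P=Q$ in size 2, and use (6) in size 3. We have $P\ne0$ because $H(0)\neq0$.

The coefficient of $z$ in $\Psi$ is an invertible diagonal matrix $B$, namely $\frac12I$ or $\operatorname{diag}(1,\frac12,1)$. If $P$ has leading term $cx^m$, then $\Psi P$ has top term $2^{-m}Bc\,z^{m+1}$. Step 1 therefore gives:

**(a)** $\deg P_{w,\delta}\le w$, and the coefficient of $x^w$ lies in $\mathbb Cu_\delta$.

At $s=0$ all entries of $\Psi$ and $H$ equal $1$. Hence:

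**(b)** the entries of $P_{w,\delta}$ sum to $1$ at $x=1$.

### Step 4. Orthogonality

For two different spherical functions $\Phi,\widetilde\Phi$ in our list, Schur orthogonality gives $\int_G\operatorname{tr}(\widetilde\Phi^*\Phi)\,dg=0$. The integrand is $K$-bi-invariant, so it depends only on $x=g_{n+1,n+1}$. This is one coordinate of a uniformly distributed point of $S^n$, so its density is proportional to $(1-x^2)^{n/2-1}$.

Since $\binom{n-1}{p-1}:\binom{n-1}{p}=p:q$, the dimensions of the $E_\varepsilon$ are proportional to the diagonal entries of $T$. The integrand is therefore a positive constant times $\widetilde H^*TH$. It follows that the $P_{w,\delta}$ are pairwise orthogonal for $W$.

The $w|\mathcal I|$ vectors $P_{m,\varepsilon}$ with $m<w$ are nonzero, orthogonal, and of degree less than $w$. By dimension they span all vector polynomials of degree less than $w$. Hence:

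**(c)** $P_{w,\delta}$ is orthogonal to every vector polynomial of degree less than $w$.

In particular its degree is exactly $w$. This proves (i) and (ii).

Conditions (a), (b) and (c) have only one solution. Indeed, a polynomial satisfying (a) and (c) with vanishing coefficient of $x^w$ is orthogonal to itself, hence zero. So (a) and (c) determine a line, and (b) fixes a point on it.

### Step 5. Identification

We check (a), (b) and (c) for the vectors in (v).

In size 2, conditions (a) and (b) are visible in (4). Interchanging $p$ with $q$ and swapping the two coordinates leaves $W_2$ and $D_2$ unchanged and exchanges $R_{w,0}$ with $R_{w,1}$. So it suffices to check (c) for $R=R_{w,0}$, using only $p+q=n$. Multiplying out,

$$
\Psi_2R=\begin{pmatrix}xf-(1-x^2)f'/p\\f\end{pmatrix},\qquad
W_2R=\begin{pmatrix}q\sigma f-x(\sigma f)'\\-(\sigma f)'\end{pmatrix}.
$$

Let $g_0,g_1$ be polynomials of degree less than $w$. Since $\sigma(\pm1)=0$, integration by parts gives

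$$
\int_{-1}^1(g_0,g_1)\,W_2R\,dx=\int_{-1}^1\big(qg_0+(xg_0+g_1)'\big)\,f\sigma\,dx=0,
$$

because the bracket has degree less than $w$. This is (c).

In size 3, the vector (5) satisfies (b) because $R_{w,|\delta|}$ does. It satisfies (c) by the polarized form of (7). For (a), let $\kappa$ be the leading coefficient of $f$. The coefficient of $x^w$ in $(c_0,\ c_1+c_{-1},\ c_1-c_{-1})$ is

$$
\kappa(1+w/p)\,(1,0,0)\ \text{ if }\delta=0,\qquad
\kappa(1+w/q)\,(0,1,\delta)\ \text{ if }\delta=\pm1 .
$$

In each case these are the coordinates of a multiple of $u_\delta$. This proves (v).

### Step 6. The differential equation

Put $L=(1-x^2)\partial_x^2-(n+2)x\partial_x+\mu_w$. Equation (1), its derivative, and the product rule give, in turn,

$$
Lf=0,\qquad L(f')=2xf''+(n+2)f',\qquad L(xf')=2f''.
$$

Since $D_2-\lambda_{w,0}=L+2J\partial_x-\operatorname{diag}(0,q-p)$, we get

$$
(D_2-\lambda_{w,0})\begin{pmatrix}pf+xf'\\-f'\end{pmatrix}
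=\begin{pmatrix}2f''-2f''\\ \big(-(n+2)+2(p+1)+(q-p)\big)f'\end{pmatrix}=0 .
$$

Thus $D_2R_{w,0}=\lambda_{w,0}R_{w,0}$. The interchange used in Step 5 gives $D_2R_{w,1}=\lambda_{w,1}R_{w,1}$. The size 3 equation follows from (1), (5) and (8).

The space of vector polynomials now has an orthogonal basis of eigenvectors of $D$ with real eigenvalues. So $D$ is symmetric on polynomials, and by density on $C^2$ functions on $[-1,1]$. This proves (iii).

Write $P_{w,\delta}=\sum_jA_jy^j/j!$. Comparing coefficients in $DP_{w,\delta}=\lambda P_{w,\delta}$ gives

$$
(C+j)A_{j+1}=\big(j(U+j-1)+V+\lambda\big)A_j .
$$

The eigenvalues of $J$ lie in $\{0,\pm1\}$, so $C+j$ is invertible. This yields (2) and (3).

Finally, $y=0$ corresponds to $x=-1$, where $f=(-1)^w$. Put $\gamma=w(w+n+1)/(n+2)$. By (1), $f'(-1)=-(-1)^w\gamma$. Hence at $y=0$,

$$
R_{w,0}=(-1)^w\begin{pmatrix}1+\gamma/p\\ \gamma/p\end{pmatrix},\quad
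R_{w,1}=(-1)^w\begin{pmatrix}\gamma/q\\1+\gamma/q\end{pmatrix},\quad
c_1-c_{-1}=(-1)^w\delta\Big(1+\frac wq\Big). \tag{9}
$$

By (v) these values give the initial vector in both sizes. This proves (iv) and completes the proof. ∎

## 4. The scalar types

For $n=2\ell$, the two halves of $\Lambda^\ell\mathbb C^n$ remain irreducible under $M$. They are the case $d=1$ of a separate result, [TZ, Theorem 4.2]. The same method proves that result too.

**Theorem 2.** *Let $n=2\ell$, and let $E$ have highest weight $(d,\dots,d,\pm d)$ with $d\geq 0$. The spherical functions of type $E$ are indexed by the integers $w\ge d$. On $a(s)$ they act by the scalars*
$$
h_w=\mathrm{const}\cdot y^d\,{}_2F_1(d-w,\;2\ell+d+w-1;\;2d+\ell;\;y),
$$
*normalized to equal $1$ at $y=1$.*

*Proof.* By the branching rule, $E$ is $M$-irreducible. It occurs, once, exactly in the representations $\tau$ of highest weight $(w,d,\dots,d)$ with $w\ge d$. As in Steps 1 and 2, $h_w$ is an even trigonometric polynomial of degree at most $w$. So it is a polynomial in $y$ of degree at most $w$.

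Write $a(s)=\exp sX$. For a unit vector $v\in E$,

$$
\frac{d^jh_w}{ds^j}(\pi)=\big\langle d\tau(X)^jv,\ \tau(a(\pi))v\big\rangle .
$$

Since $a(\pi)$ conjugates $K$ as the reflection $r$ does, the right vector lies in a $K$-module of highest weight $(d,\dots,d,\mp d)$. Since the $K$-conjugates of $X$ span a copy of $\mathbb C^n$, the left vector lies in a $K$-equivariant image of $(\mathbb C^n)^{\otimes j}\otimes E$.

Every highest weight of this tensor product is the highest weight of $E$ plus a weight of $(\mathbb C^n)^{\otimes j}$ [Kn, Proposition 9.72]. Its last coordinate therefore differs from $\pm d$ by at most $j$. So the two vectors are orthogonal for $j<2d$.

As $y$ has a double zero at $s=\pi$, it follows that $h_w=y^dg_w$ with $g_w\ne0$ and $\deg g_w\le w-d$. As in Step 4, the $g_w$ are pairwise orthogonal for the weight $y^{2d+\ell-1}(1-y)^{\ell-1}$ on $[0,1]$. Hence $g_w$ is a multiple of the Jacobi polynomial of degree $w-d$ for this weight, which is the stated ${}_2F_1$ [Sz, Ch. IV]. ∎

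## 5. Conventions and misprints in [TZ]

In size 3 we have $n=2\ell+1$, $p=\ell$ and $q=\ell+1$. Our statement differs from the printed one in three respects.

1. The rows of $H$ and $\Psi$ in [TZ] are ordered $E_1,E_0,E_{-1}$, the reverse of our order. This does not affect $P_w$, $W$ or $D$.

2. [TZ] prints $V=\operatorname{diag}(-\ell-1,-\ell,-\ell-1)$. The sign must be reversed, since $P_0=I$ forces $-V=\operatorname{diag}(\lambda_{0,\delta})$. The last display in their derivation of $D$ has the correct sign.

3. The dimensions of the $M$-summands are misprinted in the size 3 weight of [TZ]: the printed middle one is already $\dim E$. The correct values are $\frac12\binom{2\ell}{\ell},\ \binom{2\ell}{\ell-1},\ \frac12\binom{2\ell}{\ell}$, which are proportional to the entries of our $T$.
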